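\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RZ}{\mathcal{R}}
\newcommand{\lb}{\lambda_{\mathrm{bal}}}
\newcommand{\lt}{\lambda_{\mathrm{tor}}}

\begin{document}

\title[Cohomological non-rigidity in dimension four]
{Cohomological non-rigidity and the number of homotopy types for four-dimensional small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cohomological rigidity over $\Z_2$ fails for small covers of dimension $4$. For every $n\geq 4$ we construct simple $n$-polytopes carrying exponentially many small covers, in terms of the number of facets, which have the same $\Z_2$-cohomology ring and the same fundamental group but pairwise non-isomorphic rational cohomology rings. We also construct two smooth projective toric fourfolds whose real loci have the same $\Z_2$-cohomology ring and the same fundamental group but are not homotopy equivalent. All the examples come from one simple $4$-polytope with twelve facets.
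\end{abstract}

\maketitle

\section{Introduction}

A small cover, in the sense of Davis and Januszkiewicz \cite{dj}, is a closed $n$-manifold with a locally standard $\Z_2^n$-action whose orbit space is a simple polytope. It is encoded by a coloring of the facets by vectors of $\Z_2^n$, and its $\Z_2$-cohomology ring can be written down from this coloring. The basic examples are the real loci of smooth projective toric varieties. The \emph{cohomological rigidity problem} asks when this ring determines the manifold (see \cite{km}, \cite{cms}).

The answer is affirmative for surfaces, for small covers over cubes \cite{km}, over $3$-dimensional prisms \cite{cl}, and over Pogorelov polytopes \cite{bempp}. In dimension $4$, Choi \cite{c} proved rigidity for symplectic small covers over products of two polygons. On the negative side, Masuda \cite{m} found counterexamples among projective bundles over real projective spaces, all of dimension at least $25$. In view of this gap, Cao and L\"u \cite{cl} asked how far rigidity extends, and Choi and Park \cite[Question 4.9]{cp} asked whether the $\Z_2$-cohomology ring determines at least the rational one. The analogous problem for complex toric manifolds was recently settled in the negative in \cite{fgil}, again by means of projective bundles.

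In this paper we settle the case of dimension $4$. As in the sector method of \cite{cl}, we cut a colored polytope and apply a symmetry to one of the parts. The difference is that our symmetry can be made the identity on the fundamental group of the common part while it reverses the orientation. The result is an automorphism of the fundamental group which changes the sign of one summand of the fundamental class and fixes the other summands. Cohomology with $\Z_2$-coefficients does not notice this change. By modifying the manifold along suitable circles (we call this \emph{decoration}), we make sure that no other automorphism can undo it.

\begin{thm}[Cohomological non-rigidity]\label{MAIN}
Let $n\geq 4$ and $k\geq 1$. There is a simple $n$-polytope with at most $845k+2n$ facets which carries $2^k$ orientable small covers such that
\begin{enumerate}
\item their fundamental groups are all isomorphic, and so are their graded cohomology rings with $\Z_2$-coefficients;
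\item their graded cohomology rings over any field of characteristic $\neq 2$ are pairwise non-isomorphic.
\end{enumerate}
In particular, no two of them are homotopy equivalent.
\end{thm}

\begin{rem}
A simple $n$-polytope with $m$ facets has fewer than $2^{nm}$ colorings, so exponential growth is the most that can occur over one polytope. The examples are not aspherical, and the construction does not apply in dimension $3$.
\end{rem}

The problem was first posed in \cite{km} for real toric manifolds. It has a negative answer in dimension $4$ for this smaller class too.

\begin{thm}[Real toric fourfolds]\label{TORIC}
There are two smooth projective toric varieties of complex dimension $4$ whose real loci have isomorphic fundamental groups and isomorphic graded cohomology rings with $\Z_2$-coefficients, but are not homotopy equivalent.
\end{thm}

Section~\ref{theory} collects the facts on small covers that we use, and Section~\ref{decoration} introduces decorations. In Section~\ref{polytope} we construct the polytopes and choose the places to be decorated. Section~\ref{exchange} shows that two of the decorations can be exchanged without changing the fundamental group or the $\Z_2$-cohomology ring. Section~\ref{invariants} gives two ways of detecting this exchange. The theorems are proved in Section~\ref{proofs}.

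\section{Background on small covers}\label{theory}

We work with the simplicial sphere dual to a simple polytope. General references are \cite{dj}, \cite{bp} and \cite{d}.

\subsection{Colorings and the cubical model}
Let $K$ be a simplicial complex with vertex set $V$. A \emph{coloring} is a map $\lambda:V\to\Z_2^n$ whose image spans and which is linearly independent on every simplex. The group $\Z_2^V$ acts by sign changes on
$$\RZ_K=\bigcup_{\sigma\in K}[-1,1]^\sigma\times\{\pm1\}^{V\setminus\sigma}.$$
The kernel of $\lambda:\Z_2^V\to\Z_2^n$ acts freely, and we write $M(K,\lambda)$, or $M(K)$, for the quotient. If $K$ is dual to a simple $n$-polytope, then $M(K)$ is the corresponding small cover. If moreover $\lambda$ is the reduction mod $2$ of the ray generators of a smooth projective fan, then $M(K)$ is the real locus of the toric variety.

Sending an oriented simplex $\sigma$ to
\begin{equation}\label{chain}
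[-1,1]^\sigma\times\prod_{v\notin\sigma}([1]-[-1])
\end{equation}
defines a chain map. For a polytopal sphere it takes the fundamental cycle of $K$ to that of $\RZ_K$. Each sign change of one coordinate negates (\ref{chain}).

\subsection{Fundamental group}
Let $W$ be the right-angled Coxeter group generated by $V$, in which two generators commute when they are adjacent in $K$. Then $\pi_1(\RZ_K)=[W,W]$, and
$$\pi_1(M(K))=\pi(K):=\ker(\lambda:W\to\Z_2^n).$$
By (\ref{chain}), the orientation character of a small cover is the parity of word length. Every element of finite order in $W$ is conjugate to a product of pairwise adjacent vertices.

For $U\subset V$ let $W(U)$ be the subgroup generated by $U$, and put $\pi(U)=\pi(K)\cap W(U)$. Suppose that $V=U_1\cup U_2$, that every edge lies in $U_1$ or in $U_2$, and that $\lambda(U_1\cap U_2)$ spans $\Z_2^n$. Then $W$ is the amalgam of $W(U_1)$ and $W(U_2)$ over $W(U_1\cap U_2)$, and $\pi(K)$ is transitive on the edges of the Bass--Serre tree. Hence
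\begin{equation}\label{amalgam}
\pi(K)=\pi(U_1)*_{\pi(U_1\cap U_2)}\pi(U_2).
\end{equation}

\subsection{Cohomology rings}
We also write $[M]$ for the image of the fundamental class of $M$ in the homology of a group to which $\pi_1(M)$ maps.

\begin{lem}\label{ring}
Let $M,M'$ be $n$-dimensional small covers. If an isomorphism $\pi_1(M)\to\pi_1(M')$ takes $[M]$ to $[M']$ in homology with $\Z_2$-coefficients, then $H^*(M;\Z_2)\cong H^*(M';\Z_2)$ as graded rings.
\end{lem}

\begin{proof}
The ring $H^*(M;\Z_2)$ is generated in degree one \cite[Theorem 4.14]{dj}. By Poincar\'e duality it is therefore determined by the values on $[M]$ of all $n$-fold products of classes of degree one. These values can be computed in the cohomology of $\pi_1(M)$.
\end{proof}

Let $\F$ be a field of characteristic $\neq2$ and $M$ a closed oriented $n$-manifold. The $n$-fold cup product is an alternating form on $H^1(M;\F)$, that is, an element
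$$\Phi(M)\in\textstyle\bigwedge^nH_1(M;\F).$$
An isomorphism of graded $\F$-algebras $H^*(M';\F)\to H^*(M;\F)$ gives a linear isomorphism $L$ of first homology groups with $L\Phi(M)=\kappa\Phi(M')$ for some $\kappa\neq0$.

\subsection{Balanced spheres}\label{balanced}
A polytopal $3$-sphere $K$ is \emph{balanced} if its vertices are divided into four \emph{types} $V_1,\dots,V_4$ so that adjacent vertices have different types. Assigning the basis vector $e_c$ to the vertices of type $c$ gives a coloring $\lb$. The orientable manifold $M(K,\lb)$ is a pullback from the linear model in the terminology of \cite{dj}.

Let $G_c$ be the graph with two vertices joined by a set $V_c$ of edges. Then $H_c:=H_1(G_c;\Z)$ consists of the integral combinations of $V_c$ with coefficient sum zero. The manifold $M(K,\lb)$ is the union of those $4$-cubes of $G_1\times\dots\times G_4$ which correspond to tetrahedra of $K$. It contains the whole $1$-skeleton of this product, and it has a cell structure with $|V|-4$ one-cells \cite[proof of Theorem 3.1]{dj}. Therefore
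$$H_1(M(K,\lb);\Z)=H_1\oplus H_2\oplus H_3\oplus H_4 .$$
If $u,v$ have the same type, the element $uv\in\pi(K)$ has homology class $u-v$. The fundamental cycle of $K$ is an element of $H_1\otimes H_2\otimes H_3\otimes H_4$, and $\Phi$ is its image in the exterior power.

\section{Decorations}\label{decoration}

From now on $K$ is a colored polytopal $3$-sphere. Every triangle $T$ lies in two tetrahedra $Tu$ and $Tv$, and we call $u,v$ its \emph{apexes}. In a join, $\{u,v\}$ denotes a pair of points.

\begin{defn}
A \emph{mark} is a triangle $T$ with an ordered pair $(u,v)$ of apexes which are not adjacent. There is a unique $S\subset T$ with $\lambda(u)+\lambda(v)=\sum_{a\in S}\lambda(a)$. The \emph{loop} of the mark is
$$\gamma=uv\prod_{a\in S}a\in\pi(K).$$
\end{defn}

Note that $\gamma^2=(uv)^2$, that the vertices of $T$ commute with $\gamma$, and that $u\gamma u=\gamma^{-1}$.

\begin{defn}
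A \emph{decoration} of the mark is a subdivision $D$ of $T$, obtained by stellar subdivisions of simplices not contained in $\partial T$, together with a coloring of $D$ by vectors in the span of $\lambda(T)$ which extends $\lambda|_T$. The decorated sphere $K'$ is obtained by replacing $T*\{u,v\}$ with $D*\{u,v\}$. The colored sphere $Q=(D\cup T)*\{u,v\}$, where $D$ and $T$ are glued along $\partial T$, is the \emph{leaf} of the decoration.
\end{defn}

The sphere $K'$ is an iterated stellar subdivision of $K$, so it is polytopal.

\begin{lem}\label{sum}
We have $\pi(K')=\pi(K)*_{\langle\gamma\rangle}\pi(Q)$, and
$$[M(K')]=[M(K)]+[M(Q)]\quad\text{in }H_4(\pi(K');\Z_2).$$
If $\Gamma'\subset\pi(K')$ corresponds to an orientable finite cover, the same formula holds in $H_4(\Gamma';\Z)$ for the induced covers of the three manifolds, suitably oriented.
\end{lem}

\begin{proof}
The group $W(T\cup\{u,v\})$ is $\Z_2^3\times D_\infty$, and the kernel of $\lambda$ on it is $\langle\gamma\rangle$. So the first claim follows from (\ref{amalgam}). The complex $K\cup Q$ consists of $K'$ and the simplices $T,Tu,Tv$. It has the same edges as $K'$, so $\pi_1(M(K\cup Q))=\pi(K')$. In $K\cup Q$ the fundamental cycles satisfy $[K']=[K]+[Q]$. Now apply (\ref{chain}).
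\end{proof}

We use the following two decorations and their iterates. To \emph{iterate} means to repeat the step on one of the triangles just created. Write $T=abc$.

\begin{example}[Blow-up]\label{blowup}
Subdivide $T$ by one vertex $e$ of color $\lambda(a)+\lambda(b)+\lambda(c)$. Then $\pi(Q)=\langle\gamma\rangle\times\langle\iota\rangle$, where $\iota=abce$ has order two. Each new triangle is a mark with loop $\gamma$ or $\gamma\iota$. For a fan this is the toric blow-up along an invariant curve.
\end{example}

\begin{example}[Octahedral step]\label{octa}
Let $D$ consist of the seven triangles of the octahedron $\{a,a'\}*\{b,b'\}*\{c,c'\}$ other than $abc$. This is a cross-flip in the sense of \cite{ikn}. It results from three stellar subdivisions: insert $a'$ in $abc$, then $b'$ in $aa'$, and then $c'$ in $bb'$.

Suppose that $\lambda(u)=\lambda(v)$ and that $M=M(K)$ is orientable. Then $M(Q)=S^1\times N$, where $N$ is a small cover over the $3$-cube, and each new triangle is a mark with loop $\gamma$. If $N$ is orientable, Lemma~\ref{sum} gives
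$$H_1(M(K'))=H_1(M)\oplus H_1(N),\qquad \Phi(M(K'))=\Phi(M)\pm\gamma\wedge\Phi(N).$$
The step is \emph{plain} if $a',b',c'$ have the colors of $a,b,c$. Then $N$ is the $3$-torus. The step is \emph{twisted} if the color of $a'$ is changed to $\lambda(a)+\lambda(b)+\lambda(c)$. Then $N$ is the mapping torus of $-\mathrm{id}$ on the $2$-torus, so $N$ is orientable, $H_1(N;\F)=\F$ and $\Phi(N)=0$.
\end{example}

\section{Application to a polytope with twelve facets}\label{polytope}

\subsection{The polytope}
On the space $\{(s,t,b_1,b_2,b_3)\in\mathbb R^5\mid b_1+b_2+b_3=0\}$ put $\rho_1=s$, $\rho_2=4$ and $\rho_3=t$. Let $P_0$ be defined by the following twelve named inequalities:
$$x_i:\ b_i-\rho_i\leq0,\qquad y_i:\ -b_i-\rho_i\leq0\qquad(i=1,2,3),$$
$$\begin{array}{lll}
w_1:\ -2s\leq-2,\quad& w_2:\ 2s\leq14,& w_3:\ -2t\leq-2,\\
z_1:\ s-t\leq5,& z_2:\ -s-t\leq-3,\quad& z_3:\ s+t\leq19.
\end{array}$$
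Let $\nu(v)$ be the linear part of the left side of the inequality $v$.

\begin{lem}\label{P0}
The polytope $P_0$ is simple. The tetrahedra of its dual sphere $K_0$ are
\begin{equation}\label{facets}
w_ix_ix_jy_k,\qquad w_iy_iy_jx_k,\qquad\text{and those of}\quad z_kw_i*\{x_i,y_i\}*\{x_j,y_j\},
\end{equation}
where $(i,j,k)$ runs over the permutations of $(1,2,3)$. The vectors $\nu(v)$ are the ray generators of a smooth projective fan with underlying complex $K_0$.
\end{lem}

\begin{proof}
The last six inequalities define the hexagon in the $(s,t)$-plane with corners
$$(1,2),\ (2,1),\ (6,1),\ (7,2),\ (7,12),\ (1,18)$$
and successive sides $z_2,w_3,z_1,w_2,z_3,w_1$. On it every $\rho_i$ is positive, so $x_i$ and $y_i$ are never both tight. Three of the first six inequalities can be tight only where $\rho_k=\rho_i+\rho_j$, and then they are $x_i,x_j,y_k$ or $y_i,y_j,x_k$. The function $\rho_k-\rho_i-\rho_j$ is positive on the side $z_k$ and negative on the sides $z_i,z_j$. So its zero line misses the corners and meets the boundary of the hexagon once in $w_i$ and once in $w_j$. Over the corner $z_k\cap w_i$, the fiber of $P_0$ is the parallelogram $|b_i|\leq\rho_i$, $|b_j|\leq\rho_j$. Thus no point has five tight inequalities, and those with four are given by (\ref{facets}).

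Let $\Lambda_0$ be the lattice with basis $s+t$, $2s$. It contains all $\nu(w_i)$ and $\nu(z_i)$, and the normals of any two consecutive sides of the hexagon form a basis of it. Put $\Lambda=\Lambda_0\oplus\Z\nu(x_1)\oplus\Z\nu(x_2)$. Omitting $\nu$, we have
\begin{equation}\label{relations}
x_1+y_1=w_1,\quad x_2+y_2=0,\quad x_3+y_3=w_3,\quad x_1+x_2+x_3=y_1+y_2+y_3=z_2 .
\end{equation}
So $\Lambda$ contains all twelve normals, and for $i\neq j$ a normal from $\{x_i,y_i\}$ and one from $\{x_j,y_j\}$ form a basis of $\Lambda/\Lambda_0$. This shows that the tetrahedra containing some $z_k$ give bases of $\Lambda$. For the others, note that $x_i+x_j-y_k=y_i+y_j-x_k$ has the form $\pm s\pm t$, and hence forms a basis of $\Lambda_0$ together with $w_i$.
\end{proof}

The sphere $K_0$ is balanced: $x_c,y_c,z_c$ have type $c$, and $w_1,w_2,w_3$ have type $4$. Two vertices of different types are adjacent unless both are among $z_1,z_2,z_3$. Put
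$$g_c=x_c-y_c,\quad n_c=z_c-\tfrac12(x_c+y_c),\quad d_1=w_2-w_3,\quad d_2=w_3-w_1,\quad d_3=w_1-w_2 .$$
Then the fundamental cycle is
\begin{equation}\label{cycle}
[K_0]=n_1\otimes g_2\otimes g_3\otimes d_1+g_1\otimes n_2\otimes g_3\otimes d_2+g_1\otimes g_2\otimes n_3\otimes d_3 .
\end{equation}
Indeed, the right side is a cycle, and on expanding it one finds exactly the tetrahedra (\ref{facets}), with coefficients $\pm1$.

\begin{rem}
The sphere $K_0$ has three vertices of each type and $48$ edges, but it is not a join of two hexagons. It appears to be missing from the list of such spheres in the arXiv version of \cite{z}.
\end{rem}

\subsection{The core and its marks}
Perform three octahedral steps on $K_0$, in this order:
\begin{enumerate}
\item on $y_1y_2x_3$, with apexes $w_1,w_2$ and new vertices $p_1,p_2,p_3$;
\item on $y_1x_2x_3$, with apexes $w_2,w_3$ and new vertices $q_1,q_2,q_3$;
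\item on $y_1x_3w_2$, whose apexes are now $p_2,q_2$, with new vertices $r_1,r_3,r_4$.
\end{enumerate}
The subscript of a new vertex is its type, and it is opposite to the old vertex of that type. The resulting balanced sphere with $21$ vertices is the \emph{core}, denoted by $K_1$. Besides $\lb$ it has a coloring $\lt$. This is the reduction mod $2$ of the smooth projective fan obtained from that of Lemma~\ref{P0} by the corresponding nine toric blow-ups.

We choose $21$ marks in $K_1$.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c||c|c|c|}
\hline
$j$&$T_j$&$(u_j,v_j)$&$j$&$T_j$&$(u_j,v_j)$&$j$&$T_j$&$(u_j,v_j)$\\
\hline
1&$y_2x_3w_1$&$(x_1,p_1)$&8&$y_1q_2r_4$&$(r_3,x_3)$&15&$x_1y_2z_3$&$(w_1,w_2)$\\
2&$p_2x_3w_2$&$(p_1,r_1)$&9&$z_1x_2w_2$&$(x_3,y_3)$&16&$y_1z_3w_2$&$(x_2,y_2)$\\
3&$p_2r_3w_2$&$(r_1,y_1)$&10&$p_1y_2w_2$&$(x_3,p_3)$&17&$p_1p_3w_1$&$(y_2,p_2)$\\
4&$x_2z_3w_1$&$(y_1,x_1)$&11&$y_1p_2x_3$&$(w_1,r_4)$&18&$r_1r_3r_4$&$(p_2,q_2)$\\
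5&$x_2q_3w_2$&$(y_1,q_1)$&12&$r_1q_2x_3$&$(r_4,w_2)$&19&$q_1q_3w_3$&$(q_2,x_2)$\\
6&$y_1x_2w_3$&$(y_3,q_3)$&13&$z_1y_2x_3$&$(w_2,w_3)$&20&$y_1y_3w_1$&$(x_2,z_2)$\\
7&$y_1q_2w_2$&$(q_3,r_3)$&14&$y_1z_2x_3$&$(w_3,w_1)$&21&$x_1x_3w_3$&$(z_2,y_2)$\\
\hline
\end{tabular}
\end{center}
The $42$ tetrahedra $T_ju_j$, $T_jv_j$ are distinct, so the marks can be decorated independently. Let $\gamma_j$ be the loop of mark $j$, and put $h_j=u_j-v_j$. We call
$$\mathcal C_1=\{1,2,3,4\},\quad \mathcal C_2=\{17,\dots,21\},\quad \mathcal C_3=\{6,7,8,9\},\quad \mathcal C_4=\{11,\dots,14\}$$
the \emph{circuits}. The vectors $h_j$ with $j\in\mathcal C_c$ lie in $H_c$, and up to a scalar their only linear relation is $\sum h_j=0$. Write $20'=21$, $21'=20$, and $j'=j$ for $j\leq19$.

\subsection{Chains of cores}
Take $k$ copies of $K_1$. For $1\leq i<k$, form the connected sum along the tetrahedron $q_1x_2x_3w_3$ of copy $i$ and the tetrahedron $y_1y_2p_3w_1$ of copy $i+1$, matching types. This gives a balanced polytopal sphere $K_k$ with $17k+4$ vertices.

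The triangle $q_1x_3w_3$ of copy $i$ now has apexes $q_2^{(i)}$ and $p_2^{(i+1)}$, where superscripts indicate the copy. We add it to the marks as the $i$-th \emph{neck}. For $\lb$ its loop has class $h_{19}^{(i)}+h_{17}^{(i+1)}$. The tetrahedra used here are the two above, $q_1q_2x_3w_3$ and $y_1p_2p_3w_1$. None of them is among the earlier $42$, so all marks of $K_k$ can still be decorated independently.

\section{An operation on decorations}\label{exchange}

In this section $(K,\lambda)$ is either $(K_k,\lb)$ or $(K_1,\lt)$. Fix one copy of the core, and let $U_0$ be the vertex set of $K_0$ in it. Let $\tau$ be the automorphism of $K_0$ which interchanges $x_c$ and $y_c$ for $c=1,2,3$ and fixes the other vertices. Both colorings have the following properties.
\begin{enumerate}
\item[(a)] On $U_0$ we have $\lambda\circ\tau=\bar\tau\circ\lambda$ for some $\bar\tau\in\mathrm{GL}(4,\Z_2)$.
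\item[(b)] The vertices $w_1,w_2,w_3$ have a common color $w$, and $\lambda(x_c)+\lambda(y_c)\in\{0,w\}$. The vectors $\lambda(x_1),\lambda(x_2),\lambda(x_3),w$ form a basis.
\item[(c)] $\tau(\gamma_{21})=\gamma_{20}^{-1}$.
\end{enumerate}
For $\lb$ these are clear. For $\lt$, (a) holds because $\tau$ is induced by $b_i\mapsto-b_i$. Property (b) follows from (\ref{relations}) and $\nu(w_i)-\nu(w_j)\in2\Lambda_0$. Finally, (\ref{relations}) gives $\gamma_{20}=x_2z_2y_1y_3$ and $\gamma_{21}=z_2y_2x_1x_3$, which proves (c).

The bijection $(z_2,y_2,x_1,x_3,w_3)\leftrightarrow(z_2,x_2,y_1,y_3,w_1)$, with $\bar\tau$ acting on the colors, transports decorations between marks $21$ and $20$. So it makes sense to \emph{exchange} the decorations of these two marks.

\begin{prop}\label{same}
Decorate the marks of $K$ in any way. Exchanging the decorations of marks $20$ and $21$ in one copy of the core changes neither the fundamental group nor the $\Z_2$-cohomology ring of the small cover, up to isomorphism.
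\end{prop}

\begin{proof}
Let $U_1$ consist of all vertices of $K$ except $z_1,z_2,z_3$ of the fixed copy. These three have all their neighbors in $U_0$, so (b) and (\ref{amalgam}) give
$$\pi(K)=\pi(U_0)*_{\pi(U_0\cap U_1)}\pi(U_1).$$
Here
$$W(U_0\cap U_1)=\langle x_1,y_1\rangle\times\langle x_2,y_2\rangle\times\langle x_3,y_3\rangle\times\langle w_1,w_2,w_3\rangle .$$
By (b), the component of an element of $\pi(U_0\cap U_1)$ in $\langle x_c,y_c\rangle$ is a power of $x_cy_c$. Put $x=x_1x_2x_3$. Both $\tau$ and conjugation by $x$ invert each $x_cy_c$ and fix each $w_i$. Hence the automorphism $g\mapsto x\tau(g)x^{-1}$ of $\pi(U_0)$, which exists by (a), is the identity on $\pi(U_0\cap U_1)$. Extend it by the identity of $\pi(U_1)$ to an automorphism $\Theta$ of $\pi(K)$.

By Lemma~\ref{sum} and additivity under connected sums, $[M(K)]\in H_4(\pi(K);\Z_2)$ is the sum of $[M(K_0)]$ and a class coming from $\pi(U_1)$. On $\pi(U_0)$ the map $\Theta$ is induced by a homeomorphism of $M(K_0)$. Therefore $\Theta$ fixes $[M(K)]$ mod $2$.

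By (b), all loops of marks lie in $\pi(U_1)$, except $\gamma_{20}$ and $\gamma_{21}$ of the fixed copy. So we can extend $\Theta$ by the identity over their leaves. By (c), $\Theta(\gamma_{21})=x\gamma_{20}^{-1}x^{-1}$. Write $x=gx'$ with $g\in\pi(K)$ and $x'\in W(T_{20}\cup\{x_2\})$. Let $Q$ be the leaf at mark $21$ before the exchange, and $Q'$ the leaf at mark $20$ after it. Conjugation by $x'$ preserves $\pi(Q')$ and is induced by a homeomorphism of $M(Q')$. So the natural isomorphism $\pi(Q)\to\pi(Q')$, followed by conjugation by $x$, maps $\pi(Q)$ onto $g\pi(Q')g^{-1}$ and agrees with $\Theta$ on $\gamma_{21}$. Treat the remaining leaf in the same way.

We obtain an isomorphism between the two iterated amalgams of Lemma~\ref{sum}. It matches all the summands of the mod $2$ fundamental classes, so Lemma~\ref{ring} applies.
\end{proof}

\begin{rem}
For $\lb$, the map $\Theta$ acts on homology by $z_c\mapsto x_c+y_c-z_c$. Thus it negates the cycle (\ref{cycle}) and fixes the contributions of the three octahedral steps. This is the change of sign described in the Introduction.
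\end{rem}

\section{Cup products and two obstructions}\label{invariants}

\subsection{Recovering the marks from $\Phi$}
Let $\F$ be infinite, and let $H=C\oplus E$ be a finite-dimensional vector space with $C\neq0$. We say that $\Phi\in\bigwedge^4H$ is in \emph{decorated form} if
\begin{equation}\label{form}
\Phi=\Phi_0+\sum_i\psi_i\wedge f_i+\sum_l a_l\wedge\varphi_l,\qquad \varphi_l=e_l^1\wedge e_l^2\wedge e_l^3,
\end{equation}
where
\begin{enumerate}
\item[$\bullet$] the $f_i$ and $e_l^r$ are distinct members of a basis of $E$;
\item[$\bullet$] $\Phi_0\in\bigwedge^4C$, and each $\psi_i\in\bigwedge^3C$ is a product of three vectors;
\item[$\bullet$] the $a_l$ are nonzero and span $C$, and each line $\F a_l$ occurs at least twice.
\end{enumerate}
The number of occurrences of a line is its \emph{multiplicity}.

\begin{lem}\label{algebra}
Let $\Phi$ on $C\oplus E$ and $\Phi'$ on $C'\oplus E'$ be in decorated form, and let $L$ be a linear isomorphism with $L\Phi=\kappa\Phi'$, $\kappa\neq0$. Then
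\begin{enumerate}
\item $L(C)=C'$, and $L$ maps the lines $\F a_l$ to the lines $\F a'_l$, preserving multiplicities;
\item $L\Phi_0-\kappa\Phi_0'\in\sum_i\psi_i'\wedge C'$.
\end{enumerate}
Moreover, $h\wedge\Phi\neq0$ for every nonzero $h\in H$.
\end{lem}

\begin{proof}
Call $\xi\in H^*$ \emph{special} if the contraction $\xi\lrcorner\Phi$ has the form $h\wedge\beta$ with $h\in H$. The coordinate functions of the basis of $E$, extended by zero on $C$, are special. Suppose that $\xi(a_l)\neq0$, and choose $m\neq l$ with $\F a_m=\F a_l$. Project $H$ onto the span of the six vectors $e_l^r,e_m^r$, killing $C$ and the other basis vectors of $E$. The image of $\xi\lrcorner\Phi$ is $\xi(a_l)\varphi_l+\xi(a_m)\varphi_m$, which is divisible by no vector. So $\xi$ is not special. Thus the special covectors span $C^\perp$, and $L(C)=C'$.

If $h\neq0$ and $h\wedge\Phi=0$, then $\Phi$ is divisible by $h$, so every covector vanishing on $h$ is special. This would force $C=\F h$. When $\dim C>1$ this is impossible; \emph{we include the condition $\dim C>1$ in the definition of decorated form}, and the last assertion follows.

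The image of $\xi\lrcorner\Phi$ in $\bigwedge^3(H/C)$ is $\sum\xi(a_l)\varphi_l$. The smallest subspace supporting it has dimension three times the number of $l$ with $\xi(a_l)\neq0$. Comparing a generic $\xi$ with a generic $\xi$ vanishing on a given line, we recover the multiplicity of that line. This proves (1).

For $e\in E$ write $Le=\bar Le+Se$, where $\bar L:E\to E'$ is an isomorphism and $Se\in C'$. Grade $\bigwedge^4(C'\oplus E')$ by the number of factors from $E'$. In degree two, the equation $L\Phi=\kappa\Phi'$ reads
$$\sum_l\sum_{r\in\Z/3}La_l\wedge Se_l^r\wedge\bar Le_l^{r+1}\wedge\bar Le_l^{r+2}=0 .$$
The products $\bar Le_l^{r+1}\wedge\bar Le_l^{r+2}$ are linearly independent, so $La_l\wedge Se_l^r=0$ for all $l,r$. Hence $L(a_l\wedge\varphi_l)$ is homogeneous of degree three. In degree one we get $\sum L\psi_i\wedge\bar Lf_i=\kappa\sum\psi_i'\wedge f_i'$, so each $L\psi_i$ is a linear combination of the $\psi'_j$. In degree zero we get $L\Phi_0+\sum L\psi_i\wedge Sf_i=\kappa\Phi_0'$. This proves (2).
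\end{proof}

\subsection{Intersections of tori}
For $\lt$ the manifolds are not orientable, and we pass to a finite cover. In this subsection $W$ is the Coxeter group of $K_1$, $\pi=\pi(K_1)$ is taken for $\lt$, and $\Gamma=[W,W]=\pi_1(\RZ_{K_1})$. The subgroup $\Gamma$ is characteristic in $\pi$, since $\pi/\Gamma=\ker\lt=H_1(\pi;\Z_2)$.

\begin{prop}\label{tori}
There is no automorphism $\alpha$ of $\pi$ such that each $\alpha(\gamma_j)$ is conjugate in $\pi$ to $\gamma_{j'}^{\pm1}$ and $\alpha_*[\RZ_{K_1}]=\pm[\RZ_{K_1}]$ in $H_4(\Gamma;\Q)$.
\end{prop}

\begin{proof}
Suppose that $\alpha$ exists, with $\alpha_*[\RZ_{K_1}]=\kappa[\RZ_{K_1}]$. Let $\chi_c:W\to\Z_2$ count the letters of type $c$, and put $\zeta_j=\gamma_j^2=(u_jv_j)^2\in\Gamma$.

The manifold $\RZ_{K_1}$ also covers $M(K_1,\lb)$. For a vertex $v$ of type $c$, let $\xi_v\in H^1(\Gamma;\Q)$ be the pullback of the coordinate function $v^*$ on $H_c$. By Subsection~\ref{balanced}, conjugation by $g\in W$ multiplies $\xi_v$ by $(-1)^{\chi_c(g)}$, and $\xi_v(\zeta_j)=2v^*(h_j)$. Write $\langle\eta_1,\eta_2,\eta_3,\eta_4\rangle$ for the value of a cup product on $[\RZ_{K_1}]$. It is nonzero when the $\eta_c$ are the classes $\xi_v$ of the vertices of a tetrahedron.

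\smallskip
\emph{Step 1: $\alpha$ preserves each $\chi_c|_\pi$.}
Put $\delta_c=\chi_c\circ\alpha+\chi_c$. By (b), it extends to a homomorphism $W\to\Z_2$ vanishing on $x_1,x_2,x_3,w_2$. It vanishes on every $\gamma_j$, since $\chi_c(\gamma_{20})=\chi_c(\gamma_{21})$. Marks $13,15,4,9,16$ show that it vanishes on all $w_i$ and $y_i$. Then marks
$$1,\ 10,\ 17,\ 6,\ 5,\ 19,\ 2,\ 7,\ 11,\ 20$$
show successively that it vanishes on $p_1,p_3,p_2,q_3,q_1,q_2,r_1,r_3,r_4,z_2$, because at each stage the triangle and the other apex have already been treated.

It remains to consider $z_i$ for $i=1,3$. Let $g\in\pi$ be the product of $z_i$ with a suitable subset of $x_1,x_2,x_3,w_2$. For $c\neq i$, choose the mark $j$ with apexes $x_c,y_c$ if $c\leq3$, and the mark with the two apexes $w_l$, $l\neq i$, if $c=4$. Each letter of $g$ is an apex of this mark or is adjacent to both apexes. Hence $g\zeta_jg^{-1}=\zeta_j^{\epsilon}$ with $\epsilon=\pm1$. Evaluating $\xi_{u_j}$ on this equation and on its image under $\alpha$ gives
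$$(-1)^{\chi_c(g)}=\epsilon=(-1)^{\chi_c(\alpha g)}.$$
So $\delta_c(z_i)=0$ for $c\neq i$. Finally, $\pi$ acts on the nonzero class $[\RZ_{K_1}]$ through the character $\sum_c\chi_c$, so $\alpha$ preserves this character. Thus $\sum_c\delta_c=0$, and $\delta_i(z_i)=0$ as well.

\smallskip
\emph{Step 2: one sign for each circuit.}
Let $E_c\subset H^1(\Gamma;\Q)$ be the subspace on which $\pi$ acts through $(-1)^{\chi_c}$. By Step 1 it is invariant under $\alpha^*$. We claim that
\begin{equation}\label{telescope}
\sum_{j\in\mathcal C_c}\xi(\zeta_j)=0\qquad(\xi\in E_c).
\end{equation}
We may assume that $\xi$ is an eigenvector of $W/\Gamma$, with character $(-1)^\omega$, and that $\xi(\zeta_j)\neq0$ for some $j\in\mathcal C_c$. As $u_j$ inverts $\zeta_j$ and $T_j$ centralizes it, $\omega$ agrees with $\chi_c$ on $T_j\cup\{u_j\}$. These vertices and $\pi$ generate $W$, so $\omega=\chi_c$. By the transfer, $\xi$ is then the restriction of a cocycle on $W$ twisted by $\chi_c$. This cocycle is an affine action on $\Q$ in which each vertex $u$ of type $c$ acts as a reflection $t\mapsto o(u)-t$. Thus $\xi(\zeta_j)=2(o(u_j)-o(v_j))$, and (\ref{telescope}) follows.

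For $j\in\mathcal C_c$ and $\xi\in E_c$ we have $\xi(\alpha\zeta_j)=\epsilon_j\xi(\zeta_{j'})$, with a sign $\epsilon_j$ independent of $\xi$. Applying (\ref{telescope}) to the classes $\alpha^*\xi_v$ gives $\sum\epsilon_jh_{j'}=0$. So the $\epsilon_j$ have a common value $\mu_c$:
\begin{equation}\label{signs}
\xi(\alpha\zeta_j)=\mu_c\,\xi(\zeta_{j'})\qquad(\xi\in E_c,\ j\in\mathcal C_c).
\end{equation}
Note also that if $v$ has type $c$, then $\alpha^*\xi_v$ and $(\alpha^{-1})^*\xi_v$ vanish on the $\zeta_j$ of the other three circuits.

\smallskip
\emph{Step 3: two pairs of crossing tori.}
Let $ab$ be an edge of $K_1$ whose link is $\{u_i,v_i\}*\{u_j,v_j\}$. The product $\xi_a\xi_b$ is Poincar\'e dual to the surface in $\RZ_{K_1}$ on which the coordinates $a,b$ vanish. This surface is a union of tori, and one of them has fundamental group generated by $\zeta_i,\zeta_j$. The group $\pi/\Gamma$ permutes the tori transitively, since the preimage of a face in a small cover is connected. Consequently, if $\eta\in E_c$ vanishes on $\zeta_i$ and $\zeta_j$, then it vanishes on all the tori, and $\xi_a\xi_b\eta=0$. So this product depends only on $\eta(\zeta_i)$ and $\eta(\zeta_j)$. We use the following four edges.
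\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
edge $ab$&$r_1r_3$&$p_2r_4$&$y_3w_1$&$x_1z_2$\\
\hline
marks $i,j$&$18,\ 12$&$3,\ 8$&$4,\ 20$&$9,\ 14$\\
\hline
\end{tabular}
\end{center}
Put $\beta=\alpha^{-1}$. By naturality,
\begin{align*}
\langle\xi_{r_1},\alpha^*\xi_{p_2},\xi_{r_3},\alpha^*\xi_{r_4}\rangle&=\kappa\langle\beta^*\xi_{r_1},\xi_{p_2},\beta^*\xi_{r_3},\xi_{r_4}\rangle,\\
\langle\alpha^*\xi_{x_1},\alpha^*\xi_{z_2},\xi_{y_3},\xi_{w_1}\rangle&=\kappa\langle\xi_{x_1},\xi_{z_2},\beta^*\xi_{y_3},\beta^*\xi_{w_1}\rangle.
\end{align*}
Both $r_1p_2r_3r_4$ and $x_1z_2y_3w_1$ are tetrahedra of $K_1$. By (\ref{signs}), the first equation gives $\mu_2\mu_4=\kappa\mu_1\mu_3$. Since $\xi_{z_2}(\zeta_{21})=-\xi_{z_2}(\zeta_{20})$, the second gives $-\mu_1\mu_2=\kappa\mu_3\mu_4$. Thus $\kappa=\mu_1\mu_2\mu_3\mu_4=-\kappa$, which is impossible.
\end{proof}

\section{Proofs of Theorems~\ref{MAIN} and~\ref{TORIC}}\label{proofs}

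\begin{proof}[Proof of Theorem~\ref{MAIN}]
First let $n=4$. Decorate $(K_k,\lb)$ by iterated octahedral steps, using
\begin{enumerate}
\item[$\bullet$] $j+1$ steps on mark $j$ of each copy, for $1\leq j\leq19$;
\item[$\bullet$] $21$ steps on each neck;
\item[$\bullet$] $23$ steps on each of marks $20$ and $21$ of each copy.
\end{enumerate}
There are $276k-21$ steps, so the resulting sphere has $845k-59$ vertices. For $I\subset\{1,\dots,k\}$, color it as follows. In copy $i$, make the last step on mark $20$ twisted if $i\in I$, and make the last step on mark $21$ twisted if $i\notin I$. All other steps are plain. This gives $2^k$ orientable small covers $M_I$ over one polytope, and Proposition~\ref{same} proves (1).

To prove (2) we may enlarge $\F$ and assume it infinite. The first homology of $M(K_k,\lb)$ is the direct sum of those of the $k$ copies. Let $C$ be the span of all $h_j^{(i)}$. In each copy it consists of the vectors in which $z_1$ and $z_3$ do not occur. By (\ref{cycle}) and Example~\ref{octa}, $\Phi(M_I)$ has the decorated form (\ref{form}), with the following data.

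The $f_i$ are the vectors $n_1,n_3$ of all copies, and the $\psi_i$ are the corresponding products $\pm g_2\wedge g_3\wedge d_1$ and $\pm g_1\wedge g_2\wedge d_3$. The line of mark $j\leq19$ has multiplicity $j+1$, and each neck has multiplicity $21$. In each copy, marks $20$ and $21$ have multiplicities $22$ and $23$, in an order determined by $I$. Finally,
$$\Phi_0=\sum_{i=1}^k\big(\pm Z^{(i)}\pm A^{(i)}\pm B^{(i)}\pm R^{(i)}\big)$$
is independent of $I$, where
\begin{align*}
Z&=g_1\wedge n_2\wedge g_3\wedge d_2,\\
A&=(y_1-p_1)\wedge(y_2-p_2)\wedge(x_3-p_3)\wedge(w_1-w_2),\\
B&=(y_1-q_1)\wedge(x_2-q_2)\wedge(x_3-q_3)\wedge(w_2-w_3),\\
R&=(y_1-r_1)\wedge(p_2-q_2)\wedge(x_3-r_3)\wedge(w_2-r_4).
\end{align*}

Suppose that $L\Phi(M_I)=\kappa\Phi(M_J)$. By Lemma~\ref{algebra}(1), $L$ permutes the marked lines and preserves multiplicities. The image of the circuit $\mathcal C_c$ of copy $i$ is linearly dependent, so it is the circuit $\mathcal C_c$ of a single copy $\sigma_c(i)$. Since a circuit has only one relation, $L$ rescales all its vectors by the same factor $\mu_c^{(i)}$. Necks go to necks, so $\sigma_2(i+1)=\sigma_2(i)+1$, and hence $\sigma_2$ is the identity. On the circuit $\mathcal C_2$ of copy $i$ we thus have $Lh_j=\mu_2^{(i)}h_j$ if $I$ and $J$ agree at $i$, and $Lh_j=\mu_2^{(i)}h_{j'}$ if they do not. Put $\mu^{(i)}=\prod_c\mu_c^{(i)}$.

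By Lemma~\ref{algebra}(2), $L\Phi_0-\kappa\Phi_0$ lies in the ideal generated by the vectors $g_2^{(i)}$. It is therefore annihilated by each of the alternating forms
$$r_1^*\wedge p_2^*\wedge r_3^*\wedge r_4^*,\qquad x_1^*\wedge z_2^*\wedge y_3^*\wedge w_1^*,$$
where each coordinate function is taken on one copy and extended by zero to the others.

Use the first form, with its factor of type $c$ taken on copy $\sigma_c(i)$. The only term of $L\Phi_0$ on which it does not vanish is $LR^{(i)}$. So it does not vanish on $\Phi_0$ either. This forces $\sigma_c(i)=i$ for all $c$, and then $\mu^{(i)}=\kappa$. Now use the second form on copy $i$. It detects only $Z^{(i)}$ and $LZ^{(i)}$, so $LZ^{(i)}=\kappa Z^{(i)}$. If $I$ and $J$ differed at $i$, then $n_2=\frac12(h_{21}-h_{20})$ would give $LZ^{(i)}=-\mu^{(i)}Z^{(i)}=-\kappa Z^{(i)}$. Hence $I=J$, and (2) holds for $n=4$.

For $n>4$ take the small covers $M_I\times(S^1)^{n-4}$ over the product of our polytope with a cube. Property (1) persists. The form is now $\Phi(M_I)\wedge t_1\wedge\dots\wedge t_{n-4}$, where the $t_l$ are the classes of the circles. By the last assertion of Lemma~\ref{algebra}, the vectors whose product with this form is zero are exactly those in the span of the $t_l$. Dividing by this span recovers $\Phi(M_I)$ up to a scalar, so (2) persists too.
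\end{proof}

\begin{proof}[Proof of Theorem~\ref{TORIC}]
Decorate $(K_1,\lt)$ by $j$ iterated blow-ups on mark $j$, for $1\leq j\leq21$, and call the small cover $X_+$. Let $X_-$ be obtained by exchanging the decorations of marks $20$ and $21$. Both are real loci of smooth projective toric fourfolds. By Proposition~\ref{same}, they have isomorphic fundamental groups and isomorphic $\Z_2$-cohomology rings.

The group $\pi=\pi(K_1)$ is torsion-free. Indeed, a set of pairwise adjacent vertices of $K_0$ is a simplex if it contains some $z_c$, and has independent colors by (b) otherwise. So $\pi(K_0)$ is torsion-free. The leaves of the three octahedral steps are boundaries of cross-polytopes, in which pairwise adjacent vertices always span a simplex. So their groups are torsion-free as well, and Lemma~\ref{sum} applies.

By Example~\ref{blowup}, $\pi_1(X_\pm)$ is built from $\pi$ by successive amalgamations with groups $\langle\gamma\rangle\times\langle\iota\rangle$ over infinite cyclic groups $\langle\gamma\rangle$. An involution fixes exactly one vertex of each of the Bass--Serre trees. It follows that the elements $\iota$, one for each blow-up, represent the conjugacy classes of involutions without repetition, and that the centralizer of $\iota$ is $\langle\gamma\rangle\times\langle\iota\rangle$. Killing all involutions gives a retraction $\rho_\pm:\pi_1(X_\pm)\to\pi$. It maps the centralizer of an involution created at mark $j$ onto $\langle\gamma_j\rangle$. These cyclic groups are pairwise non-conjugate, since the $h_j$ are distinct up to sign.

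Suppose that $f:X_+\to X_-$ is a homotopy equivalence. It induces an automorphism $\alpha$ of the quotient $\pi$. Counting the classes of involutions attached to each $\langle\gamma_j\rangle$, we see that $\alpha(\gamma_j)$ is conjugate to $\gamma_{j'}^{\pm1}$ for all $j$.

Each $\iota$ has even length, so the covers of $X_\pm$ corresponding to $\rho_\pm^{-1}(\Gamma)$ are orientable. Since $\Gamma$ is characteristic in $\pi$, the map $f$ lifts to a homotopy equivalence between them. By Lemma~\ref{sum}, $\rho_\pm$ sends their fundamental classes to $\pm[\RZ_{K_1}]\in H_4(\Gamma;\Q)$; the leaves contribute nothing, because their groups have cyclic images. Therefore $\alpha_*[\RZ_{K_1}]=\pm[\RZ_{K_1}]$, contrary to Proposition~\ref{tori}.
\end{proof}

The $4$-manifolds in each of our families share their fundamental group, and they are distinguished by the fundamental class. This suggests three problems.
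\begin{enumerate}
\item[$\bullet$] Does the $\Z_2$-cohomology ring of a small cover always determine its fundamental group?
\item[$\bullet$] Are homotopy equivalent $4$-dimensional small covers homeomorphic?
\item[$\bullet$] What is the least number of facets of a simple $4$-polytope over which cohomological rigidity fails?
\end{enumerate}

\end{document}
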